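# Complete classification of dynamical phase transitions in boundary-driven diffusive systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which singularities can occur in the statistics of the current through a diffusive channel between two reservoirs. Within the macroscopic fluctuation theory, for any bounded mobility and no bulk field, we obtain a Landau function that is exact at all currents and reservoir densities, and we characterize the possible cumulant generating functions completely. For equal reservoirs the only restriction, apart from evenness and quadratic bounds, is that the square root of the function be convex. Smooth, strictly increasing mobilities already produce any number of first-order transitions and critical points of every odd order. For analytic coefficients we give a necessary and sufficient condition for a transition. With a bulk field we give such a condition for reservoirs at a stationary point of the mobility, and solve the symmetry-breaking transition exactly, at finite gradient, for a class of particle–hole symmetric channels.

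---

The statistics of rare currents through a channel depend strongly on the interactions inside it. For diffusive systems they are governed by the macroscopic fluctuation theory (MFT) [1,2], where the interactions enter through a diffusivity $D(\rho)$ and a mobility $\sigma(\rho)$. The generating function of the current can be singular even when these coefficients are smooth. Such dynamical phase transitions (DPTs) were first found on a ring, where the optimal density profile starts to travel [2,3].

Baek, Kafri and Lecomte [4,5] showed that DPTs also occur between reservoirs. They derived a Landau expansion near an extremum of $\sigma$, to first order in the density difference, and obtained sufficient conditions for symmetry-breaking and first-order transitions. They asked what other transitions appear at larger currents and gradients. Later work gave further sufficient conditions [6] and the phase diagram of the weakly asymmetric simple exclusion process (WASEP) [7]. Both studies assume the additivity principle [8], namely that the optimal profile is time-independent.

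In this Letter we answer the question completely for boundary-driven channels with bounded mobility. First, we replace the Landau expansion by an exact formula. Second, we find all functions that can be the generating function of such a channel, and construct a channel for each. Third, we give a necessary and sufficient condition for a DPT. Finally, we extend part of the theory to a bulk field. Time independence is never assumed.

*Settings* — The channel is the interval $0\le x\le1$, with reservoir densities $\bar\rho_a,\bar\rho_b$ and a constant field $E$. In the MFT the scaled cumulant generating function (CGF) of the time-averaged current $J$ is [1,2]

$$
\Psi(\lambda)=\sup\frac1T\int_0^T\!dt\int_0^1\!dx\left[\lambda j-\frac{(j+D\partial_x\rho-\sigma E)^2}{2\sigma}\right].\tag{1}
$$

The supremum is over all $T$ and all Lipschitz histories that obey $\partial_t\rho+\partial_xj=0$, the boundary conditions, and $\rho(x,T)=\rho(x,0)$. A DPT is a point where $\Psi$ is not analytic. It is first order if $J=\Psi'$ jumps.

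We use the variable $w=\int^\rho(D/\sigma)\,d\rho$, which is half the chemical potential, and regard $\sigma$ as a function of $w$. We assume that $D$ and $\sigma$ are continuous and positive, that $\sigma$ is bounded, and that $w$ covers the real line. This includes the lattice gases of [4]. We orient the channel so that $\Delta\equiv w_b-w_a\ge0$. Expanding the square in Eq. (1) gives (Appendix A)

$$
\Psi(\lambda)=\Omega(\gamma)+E\int_{w_a}^{w_b}\sigma\,dw,\qquad\gamma\equiv\lambda+E-\Delta,\tag{2}
$$

$$
\Omega(\gamma)=\sup\frac1T\int_0^T\!dt\int_0^1\!dx\left[\gamma j-\frac{j^2}{2\sigma}-\frac\sigma2\,(w_x^2+E^2)\right].\tag{3}
$$

The function $\Omega$ is convex, and it is even by time reversal.

*Results* — We take $E=0$ in Results 1–3. Let $\sigma_0$ be the maximum of $\sigma$ on $[w_a,w_b]$, and set $p_0=\sigma_0^{-1/2}$ and $p_\infty=(\sup\sigma)^{-1/2}$. For $\Delta>0$, monotone profiles give the Bodineau–Derrida function $\Omega_0$ [8], defined parametrically by

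$$
\gamma=\int_{w_a}^{w_b}\frac{dw}{\sqrt{1-z\sigma}},\qquad
\Omega_0=\frac z2\left[\int_{w_a}^{w_b}\frac{\sigma\,dw}{\sqrt{1-z\sigma}}\right]^2,\qquad z<\frac1{\sigma_0}.\tag{4}
$$

It extends to an even analytic function on $|\gamma|<\gamma_*$, where $\gamma_*\le\infty$ is the limit of $\gamma$ as $z\to1/\sigma_0$.

*Result 1: the exact Landau function* — For $\ell\ge0$ define

$$
\tau_0(p)=\int_{w_a}^{w_b}\sqrt{1-p^2\sigma}\,dw,\qquad d_0(\ell)=\max_{0\le p\le p_0}\,[\,p\ell+\tau_0(p)\,].\tag{5}
$$

Let $p(\ell)$ be the maximizer. It equals $p_0$ for $\ell\ge\ell_*\equiv-\tau_0'(p_0)$, where $\ell_*$ may be infinite. For $p<p_0$, let $m_+(p)>w_b$ and $m_-(p)<w_a$ be the nearest points at which $\sigma=1/p^2$, and set

$$
\tau_+(p)=\tau_0+2\int_{w_b}^{m_+}\!\sqrt{1-p^2\sigma}\,dw,\qquad
\tau_-(p)=\tau_0+2\int_{m_-}^{w_a}\!\sqrt{1-p^2\sigma}\,dw.\tag{6}
$$

If the point $m_\pm$ does not exist, we set $\tau_\pm=\infty$. Then (Appendix B) $\Omega=\Omega_0$ for $|\gamma|\le\Delta$, while for $|\gamma|\ge\Delta$

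$$
\Omega=\frac{\ell^2}2,\qquad
|\gamma|=d(\ell)\equiv\min\Big\{d_0(\ell),\ \inf_{p<p(\ell),\,\pm}\big[\,p\ell+\tau_\pm(p)\,\big]\Big\}.\tag{7}
$$

The bracket is the Landau function. Its order parameter is $m_\pm$, the extreme value reached by the profile.

For equal reservoirs at a stationary point of $\sigma$, Eq. (7) shows that the fluctuations are Gaussian exactly for $|\lambda|\le\lambda_c$, where

$$
\lambda_c=\inf_{p<p_0,\,\pm}\frac{\tau_\pm(p)}{1-p/p_0}.\tag{8}
$$

At a nondegenerate minimum of $\sigma$, the ratio tends as $p\to p_0$ to $(2\pi^2\bar D^2/\bar\sigma\bar\sigma'')^{1/2}$, the critical value of [4]. Here bars denote reservoir values and primes on $\sigma$ denote $\rho$-derivatives. If any other $p$ gives a smaller ratio, a first-order transition occurs earlier.

*Result 2: all possible generating functions* — The following two statements are proved in Appendices B and C.

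**(a)** A function $\Psi$ is the CGF of some channel with equal reservoirs if and only if it is even, $\sqrt\Psi$ is convex, and $c_1\lambda^2\le\Psi\le c_2\lambda^2$ for some $c_1,c_2>0$.

**(b)** Fix $w_a<w_b$ and a $C^2$ mobility on $[w_a,w_b]$. As $\sigma$ runs over all continuations outside this interval, $\Omega$ runs over exactly those even functions for which some $\gamma_1\in(\Delta,\gamma_*]$ has these properties:

- $\Omega=\Omega_0$ up to $|\gamma|=\gamma_1$;
- $\sqrt\Omega$ is convex on $[\gamma_1,\infty)$ and grows at most linearly;
- $\Omega'$ does not decrease at $\gamma_1$, and it jumps upward there if $\gamma_1<\gamma_*$.

Thus no DPT occurs for $|\gamma|\le\Delta$, and a first transition below $\gamma_*$ is always first order. Beyond $\gamma_1$ there is one universal constraint, $2\Omega\Omega''\ge\Omega'^2$, and every singularity compatible with it occurs. For example, $J(\lambda)$ can jump on a dense set.

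New kinds of transitions do not require rough coefficients. With equal reservoirs, smooth and strictly increasing mobilities produce any number of first-order transitions, as well as critical points with

$$
|J-J_c|\sim|\lambda-\lambda_c|^{1/(2n+1)},\qquad n=1,2,\ldots\tag{9}
$$

*Result 3: when a transition occurs* — Let $\sigma(w)$ be real analytic. If $\sigma_0=\sup\sigma$, there is no DPT. If $\sigma_0<\sup\sigma$, there is no DPT if and only if, possibly after the reflection $(w,x)\to(-w,1-x)$, the following three conditions hold (Appendix D).

(i) On $[w_a,w_b]$ the value $\sigma_0$ is attained only at $w_b$. Moreover $\sigma_w>0$ on $[w_b,M)$, where $M\le\infty$ and $\sigma(M)=\sup\sigma$.

(ii) For $w_b<m<M$ we have $X'(m)>0$, where

$$
X(m)=\left(\int_{w_a}^m+\int_{w_b}^m\right)\frac{\sigma\,dw}{\sqrt{\sigma(m)-\sigma}}.\tag{10}
$$

(iii) $\tau_+(p)\le\tau_-(p)$ for $p_\infty<p<p_0$.

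An extremum of $\sigma$ is therefore not needed. Take $\sigma=3+\tanh w+\tanh(w-b)$ and $w_a=w_b=0$. For large $b$, $X(b/2)$ is at least of order $e^{b/2}$, whereas $X(b)=O(b)$, so (ii) fails. Where $X'<0$, a stationary point of the Landau function is a maximum. The optimal $p$ must skip these values, so the channel has a first-order transition.

*Result 4: bulk field* — Two statements hold for $E\ne0$ (Appendix E).

**(a)** Let the reservoirs be equal and sit at a stationary point of a $C^2$ mobility. No symmetry is assumed. For any $E$, there is no DPT if and only if $\bar\sigma=\sup\sigma$ and $|E|\le E_c$, where

$$
E_c^2=\inf\frac{\int_0^1\sigma w_x^2\,dx}{\int_0^1(\bar\sigma-\sigma)\,dx}.\tag{11}
$$

The infimum is over profiles with positive denominator. At a maximum of $\sigma$, a small sinusoid gives $E_c^2\le2\pi^2\bar D^2/\bar\sigma|\bar\sigma''|$, which recovers the sufficient condition of [4].

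**(b)** Let $\sigma(w)$ be smooth and even, with $w_b=-w_a=h\ge0$. Set $\kappa=+1$ if $w=0$ is a nondegenerate minimum of $\sigma$ and $\kappa=-1$ if it is a nondegenerate maximum. These are Cases 1 and 2 of [4]. Suppose that $\kappa\sigma_w>0$ on $(0,M)$, with $h<M\le\infty$, and that $\kappa\sigma\le\kappa\sigma(M)$ everywhere. For $A>0$ and $s=\sigma(m)$, with $h\le m<M$ and $\kappa(A-E^2s)>0$, define

$$
\theta_A(s)=\int_{-m}^m\frac{\sigma\,dw}{\sqrt Q},\qquad Q=(A-E^2\sigma)(s-\sigma).\tag{12}
$$

At $m=0$ the integral is understood as a limit. Assume that $\kappa\,\partial_s\theta_A>0$. This holds whenever $\kappa\sigma_w/(\sigma P)$ is nonincreasing on $(0,M)$, where $P=\int_0^w\sigma\,dw$.

Then a second-order DPT occurs at the solution $A_c$ of $\theta_A(\sigma(h))=1$. This solution always exists for $\kappa=1$. For $\kappa=-1$ it exists when

$$
|E|>\int_{-h}^h\sqrt{\frac{\sigma}{\sigma-\sigma(h)}}\;dw.
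$$

For every $A>0$ with $\kappa(A-A_c)>0$, the optimum is attained by a pair of profiles exchanged by particle–hole symmetry, and

$$
\theta_A(s)=1,\qquad|\gamma|=\sqrt{As}\int_{-m}^m\frac{dw}{\sqrt Q},\qquad
\Omega=\frac{A+E^2s}2-E^2\!\int_{-m}^m\frac{\sigma^2dw}{\sqrt Q}.\tag{13}
$$

The critical bias is obtained by setting $m=h$. For $h\to0$ it becomes $\gamma_c^2=E^2+2\pi^2\bar D^2/\bar\sigma\bar\sigma''$, in agreement with [4].

*Microscopic models* — The Katz–Lebowitz–Spohn model [9] has analytic coefficients, given in [4]. Consider its particle–hole symmetric version with $\bar\rho_a+\bar\rho_b=1$ and $E=0$. Condition (i) cannot hold, by symmetry. Hence a DPT occurs if and only if the interval between the reservoir densities contains no global maximum of $\sigma$.

The WASEP has $D=1$ and $\sigma=\frac12-2P^2$, so Result 4(b) applies. With $y=\sqrt{1-2A/E^2}$, and $\mathbf K$ the complete elliptic integral as a function of its modulus,

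$$
\theta_A=\frac{2}{|E|\,y}\,\mathbf K\!\left(\frac{2P(m)}y\right).
$$

For reservoir densities $\frac12\mp\delta\rho$ the transition is present when $|E|>2\mathbf K(2\delta\rho)$. At $\delta\rho=0$ this is $|E|>\pi$.

Finally, there are finite-range gradient exclusion processes whose diffusivity is any Bernstein polynomial with positive coefficients (see Nahum [10]). They have $w=\frac12\ln[\rho/(1-\rho)]$ and $\sigma=2\rho(1-\rho)D$, so they approximate any $\sigma(w)$ uniformly on bounded intervals. The function $d(\ell)$ depends continuously on $\sigma$, and only on its values within a distance $d_0(\ell)$ of $w_a$. Every function in Result 2 is therefore a locally uniform limit of the MFT generating functions of such lattice gases.

*Mechanism for the transitions* — The quantity $d(\ell)$ is the distance from $(w_a,0)$ to $(w_b,1)$ in the metric $dw^2+\ell^2dx^2/\sigma$. In terms of the depth $u=\int\sqrt\sigma\,dw$, it is the first arrival time, at horizontal offset $\ell$, of a wave in a layered medium with speed $\sqrt\sigma$. Monotone profiles are direct rays, and the others are rays that dive into faster layers. A first-order DPT is one arrival overtaking another. Once diving rays arrive first, larger offsets use faster layers, so $d$ is concave and $\sqrt\Omega$ is convex. To build a channel from a given CGF we use the Herglotz–Wiechert inversion of seismic travel times [11], whose non-uniqueness was analyzed by Gerver and Markushevich [12].

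The closest earlier work is that of Shpielberg [6]. Assuming additivity, he mapped the problem to a particle in the potential $-1/2\sigma$ and obtained sufficient conditions from its extrema, including transitions caused by two peaks of unequal height. He left open whether there are DPTs that the potential does not reveal. Result 3 gives the exact condition, and the monotone example shows that there are. Exact solutions for two particular models appear in [5,7], and the WASEP transition above is the one found in [7].

Time independence was proved in [2] under the condition $D\sigma''\le D'\sigma'$, and its local stability was studied in [4,13]. Violations have been reported numerically in open systems [14]. Our bounds use the classical Hamilton–Jacobi (calibration) method. They show that at $E=0$ no time-dependent history raises $\Psi$ above its stationary value. Time sharing between coexisting profiles remains possible at a first-order transition.

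In summary, we have found all the current generating functions of boundary-driven channels with bounded mobility, together with an exact criterion for a DPT. With a bulk field our results are limited to the two situations of Result 4, and the general classification remains open. Unbounded mobilities, and the derivation of Eq. (1) from a microscopic dynamics, are not treated here.

## Appendix A: Bounds on the generating function

Let $G(w,x)$ be locally Lipschitz, and write $\dot G=\frac d{dx}G(w(x,t),x)$. Every history satisfies

$$
\frac1T\int_0^T\!dt\int_0^1\!dx\;j\,\dot G=J\,[G(w_b,1)-G(w_a,0)].\tag{A1}
$$

To see this, integrate by parts in $x$. The bulk term is $G\,\partial_t\rho=\partial_t\int^\rho G\,d\rho$, which integrates to zero in time. In the boundary terms, the time average of $j$ equals $J$ at every $x$, because $\rho$ returns to its initial value.

The choice $G=w$, together with $D\partial_x\rho=\sigma w_x$, gives Eqs. (2) and (3). Now take any $G$ with $G(w_b,1)-G(w_a,0)=\gamma$. Since $j\dot G-j^2/2\sigma\le\sigma\dot G^2/2$, Eq. (A1) gives

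$$
\Omega(\gamma)\le\sup_{w(\cdot)}\int_0^1\frac\sigma2\,(\dot G^2-w_x^2-E^2)\,dx.\tag{A2}
$$

The supremum is over profiles with the prescribed end values. The choice $G=\gamma x$ shows that $\Omega$ is finite, and hence continuous.

Conversely, a stationary profile carrying a current $J$ gives

$$
\Omega(\gamma)\ge\frac12\int_0^1\left[\frac{J^2}\sigma-\sigma w_x^2-\sigma E^2\right]dx\qquad\text{at}\quad\gamma=J\int_0^1\frac{dx}\sigma.\tag{A3}
$$

## Appendix B: Derivation of the exact Landau function

Throughout Appendices B–D, $E=0$.

### 1. The range $|\gamma|\le\Delta$

For $z\le0$ take $G=\int_{w_a}^w(1-z\sigma)^{-1/2}dw$, and let $J_z=\int_{w_a}^{w_b}\sigma(1-z\sigma)^{-1/2}dw$. The integrand of Eq. (A2) is $\frac z2\sigma^2w_x^2/(1-z\sigma)$. By the Cauchy–Schwarz inequality its integral is at most $zJ_z^2/2$. The profile $\sigma w_x=J_z\sqrt{1-z\sigma}$ attains this value in Eq. (A3), so $\Omega=\Omega_0$.

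The function $\Omega_0$ is analytic because $d\gamma/dz>0$. At $\gamma=0$ the parameter $(-z)^{-1/2}$ is used instead of $z$.

### 2. The distance

Consider the strip $\mathbb R\times[0,1]$ with metric $dw^2+\ell^2dx^2/\sigma$, where $\ell>0$. We show that the distance from $(w_a,0)$ to $(w_b,1)$ is the function $d(\ell)$ of Eq. (7). Wherever $p^2\sigma\le1$,

$$
\sqrt{dw^2+\ell^2dx^2/\sigma}\ \ge\ p\ell\,dx+\sqrt{1-p^2\sigma}\,|dw|.\tag{B1}
$$

Equality holds on profiles that obey

$$
\sigma^2w_x^2=J^2(1-p^2\sigma),\qquad J=\ell/p.\tag{B2}
$$

We call these profiles rays. Here a ray may reverse direction abruptly, and it may rest at a point where $\sigma=1/p^2$.

Given any curve, let $p$ be the smaller of $p(\ell)$ and the minimum of $\sigma^{-1/2}$ along the curve. If $p=p(\ell)$, Eq. (B1) bounds the length below by $d_0(\ell)$. Otherwise the curve reaches $m_+(p)$ or $m_-(p)$, and its length is at least the corresponding $p\ell+\tau_\pm(p)$.

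Conversely, a monotone ray from $w_a$ to $w_b$ uses an $x$-interval of length $X_0(p)/\ell$, where $X_0=-\tau_0'$. For $p=p(\ell)$ this length is 1, unless $\ell>\ell_*$, in which case we let the ray rest at a maximum of $\sigma$. This gives a ray of length $d_0(\ell)$.

For $p<p(\ell)$ the monotone ray uses less than the whole interval. We fill the remainder with an excursion that reverses at or before $m_\pm(p)$, and that rests at $m_\pm(p)$ if necessary. Its length is at most $p\ell+\tau_\pm(p)$. So the distance is $d(\ell)$, and it is the infimum of the lengths of rays.

### 3. The shape of $d$

The function $d$ is continuous and nondecreasing. Indeed $d(\ell')\le d(\ell)\le(\ell/\ell')d(\ell')$ for $0<\ell'<\ell$, and $\Delta\le d\le d_0$. Equation (7) also gives $d\ge p_\infty\ell$ and $d/\ell\to p_\infty$.

The function $p\mapsto p\ell+\tau_0(p)$ increases up to $p(\ell)$. Therefore

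$$
p\ell+\tau_0(p)\ge d_0(\ell')+p(\ell')(\ell-\ell')\qquad\text{if}\quad\ell'\le\ell,\quad p(\ell')\le p\le p(\ell).\tag{B3}
$$

Let $S$ be the set of $\ell'$ such that $d(\ell')<d_0(\ell')$ or $\ell'\ge\ell_*$, and let $\ell_1=\inf S$. Fix $\ell'\in S$. Some line in Eq. (7) has slope at most $p(\ell')$ and value at most $d_0(\ell')$ at $\ell'$. If $\ell'\ge\ell_*$, the function $d_0$ is itself such a line.

By Eq. (B3), for all $\ell\ge\ell'$ this line lies below $d_0$ and below all admissible lines of slope at least $p(\ell')$. On $[\ell',\infty)$, $d$ is thus the infimum of a fixed family of lines. It follows that

$$
d=d_0\ \text{ on }[0,\ell_1],\qquad d\text{ is concave on }[\ell_1,\infty),\qquad d'(\ell_1^+)\le p(\ell_1).\tag{B4}
$$

In particular, $d$ increases strictly from $\Delta$ to $\infty$. If $\Delta=0$, then $\ell_1=0$. If $\Delta>0$, then $\ell_1>0$, because $p(\ell)<p_\infty$ for small $\ell$.

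If $\ell_1<\ell_*$, the last inequality in Eq. (B4) is strict. For $\ell$ near $\ell_1$, the admissible $p$ stay away from $p_0$, so $\tau_\pm-\tau_0\ge\delta$ for some $\delta>0$. A line that beats $d_0$ must then satisfy $p\ell+\tau_0(p)\le d_0(\ell)-\delta$. This keeps its slope below $p(\ell_1)$ by a fixed amount.

### 4. The range $|\gamma|\ge\Delta$

Let $G(w,x)$ be the distance from $(w_a,0)$. The triangle inequality gives $\dot G^2\le w_x^2+\ell^2/\sigma$ along any profile. Equation (A2) then yields $\Omega(d(\ell))\le\ell^2/2$.

On a ray the line element is $J\,dx/\sigma$. Its length is therefore the value of $\gamma$ in Eq. (A3), and that equation gives $\Omega(\gamma)\ge J^2p^2/2=\ell^2/2$. The lengths of rays approach $d(\ell)$ and $\Omega$ is continuous, so Result 1 follows.

The branch $d_0$ is Eq. (4) with $z=p^2$, for $\ell<\ell_*$. Since $\sqrt{2\Omega}$ is the inverse function of $d$, Eq. (B4) proves the necessity of the conditions in Result 2, with $\gamma_1=d(\ell_1)$.

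## Appendix C: Construction of a channel from its generating function

Let a function satisfying the conditions of Result 2 be given, and let $c(\ell)$ be the inverse of $\sqrt{2\Omega}$. We must choose $\sigma$ so that $d=c$. Any increasing $\rho(w)$ with a continuous positive derivative then defines a channel, with $D=\sigma/\rho_w$.

The function $c$ equals $d_0$ up to some $\ell_1$ and is concave afterwards, with limiting slope $p_\infty>0$. For equal reservoirs we take $\ell_1=0$ and $p_0=c'(0^+)$. If $\ell_1=\infty$, or if $c$ continues linearly with slope $p_0$, we continue $\sigma$ by constants. Otherwise we keep $\sigma$ constant for $w<w_a$, so that $\tau_-=\infty$, and proceed as follows.

Define the convex function

$$
\tau^*(p)=\sup_{\ell\ge\ell_1}[c(\ell)-p\ell].
$$

Its derivative is $-\Lambda(p)$, with $\Lambda$ nonincreasing and $\Lambda\ge\ell_1$. For $w>w_b$ we specify the mobility through $r=\sigma^{-1/2}$ as a function of the depth $u$, with $dw=r\,du$. The excursion term in Eq. (6) becomes $2\int\sqrt{r^2-p^2}\,du$.

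### 1. Abel inversion

Let $Y(q)$ be positive and nonincreasing on $(p_\infty,q_0)$. Following [11], set

$$
u(r)=\frac1\pi\int_r^{q_0}\frac{Y(q)\,dq}{\sqrt{q^2-r^2}}=\frac1\pi\int_0^{\operatorname{arccosh}(q_0/r)}Y(r\cosh t)\,dt.\tag{C1}
$$

The second form shows that $u$ is continuous and strictly decreasing. It therefore has a continuous inverse $r(u)$ with $r(0)=q_0$. If the range of $u$ is finite, we continue with $r=p_\infty$. Fubini's theorem gives

$$
2\int_0^{u(p)}\!\sqrt{r^2-p^2}\,du=2\int_p^{q_0}\frac{u(r)\,r\,dr}{\sqrt{r^2-p^2}}=\int_p^{q_0}Y(q)\,dq,\tag{C2}
$$

where we used $\int_p^qr\,dr/\sqrt{(r^2-p^2)(q^2-r^2)}=\pi/2$.

### 2. Junction at $\ell_1=\ell_*$

This case includes equal reservoirs. Since $\ell_*<\infty$ and $\sigma$ is $C^2$, the maximum $\sigma_0$ is attained at an endpoint. After a reflection we may take it to be $w_b$.

Choose $q_0=p_0$ and $Y=\Lambda-X_0$. This function is positive and nonincreasing, since $X_0$ is nondecreasing and at most $\ell_*$. Equation (C2) gives $\tau_+=\tau^*$ on $(p_\infty,p_0)$.

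### 3. Junction at $\ell_1<\ell_*$

Put $p_1=p(\ell_1)$ and $q_0=c'(\ell_1^+)<p_1$. The function $g=\tau^*-\tau_0$ is convex, with $g(q_0)>0=g(p_1)$.

Next to $w_b$ we insert a layer in which $r$ rises linearly to a large value $B$ and then falls linearly to $q_0$, each over a depth $a$. Let $\zeta(p)$ be its contribution to $\tau_+$, and fix $a$ by $\zeta(q_0)=g(q_0)$. Then $a=O(1/B)$, and

$$
|\zeta'(p)|=O(aB^{-1}\ln B)\qquad\text{uniformly for }p\le p_1.
$$

For large $B$, $\zeta$ therefore lies above the chord of $g$ on $[q_0,p_1]$, so that $\tau_+\ge\tau^*$ there.

For $p<q_0$ the function $\zeta$ is concave. Hence $Y=\Lambda-X_0+\zeta'$ is nonincreasing. It is positive for large $B$, because $\Lambda-X_0\ge\ell_1-X_0(q_0)>0$. We continue beyond the layer with Eq. (C1), and Eq. (C2) gives $\tau_+=\tau^*$ on $(p_\infty,q_0]$.

### 4. Verification

In both cases $\tau_+\ge\tau^*$ for $p<p(\ell_1)$, with equality on $(p_\infty,q_0)$. For $\ell\le\ell_1$ and $p<p(\ell)$, the convexity of $d_0$ gives

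$$
p\ell+\tau^*(p)\ge d_0(\ell_1)-p(\ell_1-\ell)\ge d_0(\ell).
$$

Thus $d=d_0=c$ in this range. For $\ell\ge\ell_1$, Legendre duality shows that the lines with $p\le q_0$ have infimum $c(\ell)$. The remaining lines and $d_0$ lie above $c$, by $\tau_+\ge\tau^*$ and Eq. (B3). Hence $d=c$, which completes the proof of Result 2.

### 5. Smooth mobilities

For equal reservoirs, take any nonincreasing $Y=\sqrt{p_0^2-q^2}\,y(q)$, with $y$ smooth and positive on $(p_\infty,p_0]$ and $Y\ge\text{const}/(q-p_\infty)$ near $p_\infty$. The substitution $q^2=r^2+(p_0^2-r^2)\sin^2\phi$ gives

$$
u(r)=\frac{p_0^2-r^2}\pi\int_0^{\pi/2}\frac{y(q)}q\cos^2\phi\,d\phi.
$$

So $u$ is smooth, and $u'(p_0)<0$. The second form of Eq. (C1) gives $u'<0$ elsewhere, and $u\to\infty$ as $r\to p_\infty$. The mobility is therefore smooth and strictly increasing. It can be continued in the same way to $w<w_b$ without changing $\Psi$.

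For this channel $\ell=Y(q)$, $d'(\ell)=q$ and $J=\ell/q$. Each interval on which $Y$ is constant gives a first-order transition. A point with $Y(q)-Y(q_c)\sim-(q-q_c)^{2n+1}$ gives Eq. (9).

## Appendix D: Criterion for analytic coefficients

If $\sigma_0=\sup\sigma$, then $\tau_\pm=\infty$ and $d=d_0$. For $\Delta=0$ the CGF is Gaussian. For $\Delta>0$ the maximum is a stationary point of $\sigma$, so $\gamma_*=\infty$ and $\Omega=\Omega_0$ is analytic. From now on $\sigma_0<\sup\sigma$.

### 1. Continuation of the monotone branch

Put $s=1/p^2$. A ray that turns only where $\sigma=s$, and does not rest, has

$$
\ell=\int\frac{\sigma\,|dw|}{\sqrt{s-\sigma}},\qquad\gamma=\sqrt s\int\frac{|dw|}{\sqrt{s-\sigma}},\qquad d\gamma=p\,d\ell.\tag{D1}
$$

Suppose that $\sigma_0$ is attained only at $w_b$, with $\sigma_w(w_b)>0$. Write $s=\sigma_0+\xi^2$, with $\xi<0$ for monotone rays and $\xi>0$ for rays that turn at $m_+$. With $t=\sqrt{s-\sigma}$, a neighborhood of $w_b$ contributes to each integral in Eq. (D1) a term

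$$
\int_{-\xi}^{t_0(s)}\psi(s-t^2)\,dt,
$$

where $\psi$ is analytic and positive and $t_0$ is analytic. The same expression holds for both signs of $\xi$. For $\Delta=0$ the upper limit is $\xi$.

The two families thus form a single analytic curve $(\ell(\xi),\gamma(\xi))$, with $d\ell/d\xi>0$ at $\xi=0$. The curve continues until $m_+$ reaches the first stationary point $M$ of $\sigma$, with $M=\infty$ if there is none. On this part $\ell=X(m_+)=-\tau_+'(p)$.

Also $X\to\infty$ as $m\to M$. For finite $M$ the limiting integral diverges, and for $M=\infty$ we have $X\ge\text{const}\,(m-w_b)$.

### 2. Sufficiency

Under (i) and (ii), $\tau_+$ is convex and $X$ increases from $\ell_*$ to $\infty$. By (iii), $\tau_-$ can be dropped from Eq. (7). The argument of Appendix C4 then shows that the graph of $d$ is the curve (D1).

Both $d\ell/d\xi$ and $d\gamma/d\xi$ are positive along the curve, so $\Omega=\ell^2/2$ is analytic. For $\Delta=0$, $\ell$ and $\gamma$ are odd in $\xi$, which gives analyticity at $\gamma=0$ as well.

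### 3. Necessity

Suppose that $\Omega$ is analytic. Since $\Omega'>0$ for $\gamma>\Delta$, the function $d$ is analytic on $(0,\infty)$.

Let $\Delta>0$. Then $d=d_0$ for small $\ell$, and hence on $(0,\ell_*)$. If $\ell_*=\infty$, this gives $d/\ell\to p_0$, which contradicts $d/\ell\to p_\infty$. So $\ell_*<\infty$, and $\sigma_0$ is attained only at endpoints where $\sigma_w\ne0$.

If it were attained at both endpoints, continuation in $\xi$ would give rays with two turning points. Their length $p\ell+\tau_++\tau_--\tau_0$ exceeds the admissible value $p\ell+\tau_+$, which is impossible. Thus only one endpoint attains $\sigma_0$, and we take it to be $w_b$.

Let $\Delta=0$. A stationary reservoir point gives a DPT by Appendix E1, so we may take $\sigma_w(w_b)>0$. Then $\tau_-$ is bounded away from zero, and so is $\tau_+$ for $p$ away from $p_0$. For small $\ell$, only $\tau_+$ near $p_0$ matters in Eq. (7), and it is convex there.

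In both cases the graph of $d$ contains an arc of the curve (D1). By analyticity it contains the whole curve, so $d'(X(m))=\sigma(m)^{-1/2}$ for $w_b<m<M$. Differentiating gives $d''(X)X'\ne0$. Hence $X'$ never vanishes, which proves (ii).

Letting $m\to M$ gives $\sigma(M)^{-1/2}=d'(\infty)=p_\infty$, which proves (i). Finally, $pX+\tau_+(p)=d(X)\le pX+\tau_-(p)$ proves (iii).

## Appendix E: Transitions in the presence of a bulk field

### 1. Equal reservoirs at a stationary point

By Eq. (A2) with $G=\gamma x$, the flat profile is optimal, with $\Omega=\bar\sigma(\gamma^2-E^2)/2$, whenever all profiles satisfy

$$
(\gamma^2-E^2)\int_0^1(\sigma-\bar\sigma)\,dx\le\int_0^1\sigma w_x^2\,dx.\tag{E1}
$$

With $u=\int_{w_a}^w\sqrt\sigma\,dw$, stationarity and boundedness give $|\sigma-\bar\sigma|\le Cu^2$. By the Poincaré inequality, Eq. (E1) holds for $|\gamma^2-E^2|\le\pi^2/C$. So $\Psi$ is Gaussian near $\lambda=0$, and it is analytic if and only if it is Gaussian everywhere.

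If $\bar\sigma=\sup\sigma$ and $|E|\le E_c$, Eq. (E1) holds for all $\gamma$. If $\bar\sigma<\sup\sigma$, a profile with $\int dx/\sigma<1/\bar\sigma$ beats the flat one at large $\gamma$. If $|E|>E_c$, a profile with $J=0$ beats it at $\gamma=0$. This proves Result 4(a).

### 2. A calibration identity

Fix $A>0$. Suppose that $G_x>0$ and

$$
\sigma G_x^2+(A-E^2\sigma)G_w^2=A.\tag{E2}
$$

Define the gradient of a function $K$, and a velocity $v$, by

$$
K_w=\frac{E^2\sigma G_w}{G_x},\qquad K_x=\frac A2\left(1-\frac{E^2}{G_x^2}\right),\qquad v=\frac{(A-E^2\sigma)G_w}{\sigma G_x}.\tag{E3}
$$

The first two equations are compatible, because

$$
\partial_xK_w-\partial_wK_x=-\frac{E^2G_w}{G_x^3}\left[(A-E^2\sigma)G_wG_{wx}+\sigma G_xG_{xx}\right],
$$

and the bracket is half the $x$-derivative of Eq. (E2).

Equation (E2) can be rewritten as $(A-E^2\sigma)(1-G_w^2)=\sigma(G_x^2-E^2)$. Comparing powers of $w_x$ then gives, along any profile,

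$$
\frac\sigma2\,(\dot G^2-w_x^2-E^2)=\frac{dK}{dx}-\frac\sigma2\,(1-G_w^2)(w_x-v)^2.\tag{E4}
$$

Suppose that continuous, piecewise smooth functions $G$ and $K$, with locally bounded gradients and $|G_w|\le1$, exist on the whole strip. Then Eq. (A2) bounds $\Omega$ by the increment of $K$. On an interface between smooth pieces, the required inequality follows by taking one-sided limits.

The characteristics of Eq. (E2) obey $w_x=v$ and conserve $G_x$. Writing $G_x^2=A/s$, they satisfy

$$
\sigma^2w_x^2=Q,\qquad\dot G=J/\sigma,\qquad J=\sqrt{As}.\tag{E5}
$$

A characteristic that joins the two reservoirs attains the bound, by Eqs. (A3) and (E4). It is therefore optimal among all histories.

### 3. Covering the strip

Take the assumptions of Result 4(b), with $\kappa(A-E^2\sigma(h))>0$. Launch characteristics from $(-h,0)$ with all initial values $G_w\in[-1,1]$. As $|G_w|$ goes from 0 to 1, $s$ goes from $\sigma(h)$ to $A/E^2$.

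For initial values $|G_w|<1$, both $A-E^2\sigma$ and $G_x^2-E^2$ have the sign $\kappa$ along the characteristic, so $|G_w|<1$ persists. We stop each characteristic when it reaches $w=h$ after a turning point.

The first-passage and return times at a level $w$ are

$$
t_1(s)=\left|\int_{-h}^w\frac{\sigma\,dw}{\sqrt Q}\right|,\qquad t_2(s)=\theta_A(s)-\left|\int_w^h\frac{\sigma\,dw}{\sqrt Q}\right|.\tag{E6}
$$

At fixed $w$, $Q$ increases with $\kappa s$. Hence $t_1$ decreases strictly in $\kappa s$, down to the time $t_{\lim}(w)$ of the limiting characteristic $s=A/E^2$. By the assumption on $\theta_A$, $t_2$ increases strictly.

The two times coincide at $s=\sigma(\max\{h,|w|\})$, by the symmetry of $\sigma$. Moreover $t_2\to\infty$ as $s$ approaches the first of $\sigma(M)$ and $A/E^2$, because $\theta_A$ diverges there. Levels with $|w|\ge M$, if they are reached at all, have only first passages, and these take every time larger than $t_{\lim}$. We set $t_{\lim}=\infty$ at levels that are not reached.

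The characteristics thus cover the region $x>t_{\lim}(w)$ exactly once, apart from the half-line $w=h$, $x>\theta_A(\sigma(h))$. The region cut along this half-line is simply connected. On it, Eqs. (E3) and (E5) define $G$ and $K$, which we normalize to vanish at $(-h,0)$. Their gradients are continuous, and smooth off finitely many curves.

Two characteristics meet at each point $(h,x_1)$ of the cut. They are exchanged by $(w,x)\to(-w,x_1-x)$, so they carry the same values of $G$ and $K$.

In the remaining region, $x\le t_{\lim}(w)$, we set

$$
G=\kappa|w+h|+|E|x,\qquad K=\kappa|E|\left|\int_{-h}^w\sigma\,dw\right|.
$$

These functions solve Eqs. (E2) and (E3) with $|G_w|=1$. They match the previous ones on the limiting characteristics, where $G_x=|E|$. The calibration is therefore global.

### 4. The transition

We have $\kappa\,\partial_A\theta_A<0$. Also $\theta_A(\sigma(h))$ diverges as $A\to E^2\sigma(h)$, and it vanishes as $A\to\infty$ when $\kappa=1$. These facts, with the limit $A\to0$ when $\kappa=-1$, give the stated conditions for $A_c$ to exist.

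For $\kappa(A-A_c)>0$, the endpoint $(h,1)$ lies on the cut. The two characteristics that reach it are optimal, and integrating along either gives Eq. (13). Just on the other side of $A_c$, the endpoint is reached by the symmetric monotone characteristic, which is flat if $h=0$.

On both sides $\gamma=G_x+\int G_w\,dw$, and this expression is stationary with respect to $G_x$. Differentiating at fixed $G_x$ gives

$$
\frac{d\gamma}{dA}=\int_0^1\frac{G_x^2-E^2}{2G_x(A-E^2\sigma)}\,dx>0,
$$

which is continuous at $A_c$. The slope $\Omega'=J=\sqrt{As}$ is also continuous.

On the symmetric side $ds/dA\to0$ at $A_c$. For $h=0$ this is because $s$ is constant. For $h>0$ it is because $\theta_A(\sigma(h))-t_1$ vanishes as $|s-\sigma(h)|^{1/2}$. On the broken side $ds/dA=-\partial_A\theta_A/\partial_s\theta_A>0$. Hence $\Omega''$ has a finite, nonzero jump, and the transition is second order.

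It remains to check the sufficient condition for $\kappa\,\partial_s\theta_A>0$. Regard $\sigma$ as a function of $P$, and let $k(P)=\kappa\sigma_P/P=\kappa\sigma_w/(\sigma P)$ and $P_m=P(m)$. Then

$$
\theta_A=2\int_0^1\big|A-E^2\sigma(P_mt)\big|^{-1/2}\left[\int_t^1t'\,k(P_mt')\,dt'\right]^{-1/2}dt.
$$

For $E\neq0$ the first factor has a positive derivative with respect to $P_m^2$. The second is nondecreasing when $k$ is nonincreasing. Since $\kappa s$ has a positive derivative with respect to $P_m^2$, the condition follows.
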